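\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Secondary Brown--Kervaire forms]{A short construction of the secondary Brown--Kervaire quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Pan attached to each $\Phi$-oriented $2n$-manifold $M$, with $n\ge4$ and $n\not\equiv3\pmod 4$, a function $\phi_M\colon H^{n-1}(M;\Z_4)\to\Q/\Z$ refining the pairing $(x\cup Sq^2y)[M]$. We give a construction which needs no calculation of the stable homotopy of Eilenberg--MacLane spaces. The number $\phi_M(x)$ is the integral of a lift of $x$ to a two-stage Postnikov tower, and the quadratic law comes from cutting a triangle into two triangles and a square.

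We also show that the homotopy invariance asserted by Fang and Pan fails for $SU(3)$. We replace it by an exact formula, and prove invariance for $(n-2)$-connected $\pi$-manifolds when $n\ge5$ and $n+2$ is not a power of $2$.
\end{abstract}
\maketitle

\section{Introduction}

The Kervaire invariant of a framed $2n$-manifold $M$ is the Arf invariant of a quadratic refinement of the cup product on $H^n(M;\Z_2)$. Brown \cite{Br} obtained such refinements for a much wider class of manifolds, by evaluating a homomorphism on the bordism class of the pair $(M,x)$.

One degree lower, a Spin manifold carries the pairing $(x\cup Sq^2y)[M]$. It was studied by Landweber and Stong \cite{LS}, and recently in the Spin$^c$ case by Yang \cite{Ya}. Fang and Pan \cite{FP} found a refinement of Brown's type for this pairing on $H^{n-1}(M;\Z_4)$. They compute $\pi^s_{2n}K(\Z_4,n-1)$ with the help of \cite{Mi,MW,MP}, locate the Hopf construction in this group, and prove that it survives in the relevant bordism theory. The purpose of this paper is to obtain the refinement directly.

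We first fix some notation. Throughout, $n\ge4$ and $n\not\equiv3\pmod4$. Put $\e=1$ if $n\equiv2\pmod 4$ and $\e=0$ otherwise. Manifolds are closed and oriented, and cohomology has $\Z_2$ coefficients unless others are shown. We write $H$ for the mod $2$ Eilenberg--MacLane spectrum, $\chi$ for the conjugation of the Steenrod algebra $\A$, and $j\colon\Z_2\to\Q/\Z$ for the inclusion. The secondary operation $\Phi$ of \cite{FP}, recalled in \S2, belongs to the relation
\begin{equation}\label{dualrel}
Sq^1\chi(Sq^{n+2})+\chi(Sq^{n+1})Sq^2+\e\,\chi(Sq^{n+2})Sq^1=0.
\end{equation}

\begin{defn}[\cite{FP}]\label{orient}
Let $W$ be the fibre of
$$(Sq^2,\chi(Sq^{n+2}))\colon H\Z\to\Sigma^2H\vee\Sigma^{n+2}H,$$
with fundamental class $U$. Choose $k_2\in\Phi(U)$ and let $\widetilde W$ be the fibre of $k_2\colon W\to\Sigma^{n+2}H$. A \emph{$\Phi$-orientation} of $M$ is a lift $w\colon M^\nu\to\widetilde W$ of the Thom class, also denoted $U$. Here $M^\nu$ is the Thom spectrum of the stable normal bundle.
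\end{defn}

A framing gives the $\Phi$-orientation $M^\nu\to S^0\to\widetilde W$. The main theorem is the following. It comprises Theorem 1.3, Remark 1.4 and Proposition 1.7 of \cite{FP}.

\begin{thm}\label{main}
Every $\Phi$-oriented $2n$-manifold $M$ carries a function $\phi_M\colon H^{n-1}(M;\Z_4)\to\Q/\Z$ with the following properties.
\begin{enumerate}
\item[(i)] $\phi_M(x+y)=\phi_M(x)+\phi_M(y)+j(x\cup Sq^2y)[M]$.
\item[(ii)] $\phi_M(x)=h[M,x]$, where $[M,x]\in\pi_{2n}(\widetilde W\wedge K(\Z_4,n-1))$ is the Pontryagin--Thom class and $h$ is a homomorphism independent of $M$. Thus $\phi_M(x)$ is an invariant of $\Phi$-oriented bordism.
\item[(iii)] If $M$ is framed, the values of $\phi_M$ lie in $\Z_2\subset\Q/\Z$ for $n\equiv0,1\pmod4$, and in $\Z_4\subset\Q/\Z$ for $n\equiv2\pmod4$.
\end{enumerate}
\end{thm}

Fang and Pan make a second assertion \cite[Theorem 1.6]{FP}: if the Wu classes $v_{n+2-2^k}$ vanish, then $\phi$ is preserved by homotopy equivalences which preserve the Spin structure (the Wu orientation, if $\e=1$). This is false as stated.

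\begin{prop}\label{counter}
Let $n=4$ and $M=SU(3)$, a parallelizable manifold. Inversion preserves the orientation and the Spin structure of $M$, but it preserves no function satisfying {\rm(i)} and {\rm(iii)}.
\end{prop}

We prove two replacements. For an orientation-preserving homotopy equivalence $f\colon M_1\to M_2$, let $f_*w_1$ be the composite of a $\Phi$-orientation $w_1$ of $M_1$ with the $S$-dual $M_2^\nu\to M_1^\nu$ of $f$. Note that a lift of $U$ to $W$ amounts to a Spin structure and a Wu orientation.

\begin{thm}\label{change}
Let $f\colon(M_1,w_1)\to(M_2,w_2)$ be such a homotopy equivalence of $\Phi$-oriented $2n$-manifolds. Suppose that $f_*w_1$ and $w_2$ have the same image in $W$, so that $f_*w_1=w_2+aU$ for some $a\in H^{n+1}(M_2)$. Then
$$\phi_{M_1}(f^*x)=\phi_{M_2}(x)+j(a\cup x)[M_2].$$
In particular, $f$ preserves $\phi$ if it preserves the $\Phi$-orientations.
\end{thm}

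\begin{thm}\label{pi}
Suppose that $n\ge5$ and that $n+2$ is not a power of $2$. Then every orientation-preserving homotopy equivalence $f\colon M_1\to M_2$ of framed $(n-2)$-connected $2n$-manifolds satisfies $\phi_{M_1}(f^*x)=\phi_{M_2}(x)$.
\end{thm}

So for the highly connected $\pi$-manifolds to which it is applied in \cite{FP}, the second assertion holds exactly when $n\ne4$. We do not decide it for other framed manifolds with $n\ge5$, and we do not treat the classification \cite[Theorem 1.9]{FP}.

\begin{rem}
The tower $T$ below, and the use of duality to pass from it to $\Phi$, come from \cite{FP}. Lemma \ref{triangle} is a case of the known formula for the $H$-deviation of a lift \cite{Za,Wi}. Its proof copies the composition rule for Chen's iterated integrals. Formulas like that of Lemma \ref{value}, and the additivity argument which begins its proof, go back to Brown--Peterson \cite{BP} and Mahowald--Peterson \cite{MP}. Dual spectra are used to build quadratic functions by Hopkins--Singer \cite{HS} and Brumfiel--Morgan \cite{BM}. The simplification here is to apply Lemma \ref{triangle} twice, once at each stage of $T$, and to read $h$ off from the orientation. The only outside inputs to Theorem \ref{main} are Serre's description of the cohomology of Eilenberg--MacLane spaces and the duality theorems of Atiyah and Brown--Comenetz.
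\end{rem}

The paper is arranged as follows. In \S2 we define $\phi_M$ and deduce Theorems \ref{main} and \ref{change} from two propositions. We also prove Proposition \ref{counter} there. In \S3 we give two lemmas on loop spaces, and in \S4 we prove the two propositions. Theorem \ref{pi}, on which nothing else depends, is proved in \S5.

\section{The quadratic function of a $\Phi$-oriented manifold}

We begin with conventions. Put $K_m=K(\Z_4,m)$, with fundamental class $\iota$. Classes with $\Z_4$ coefficients are reduced mod $2$ before products or Steenrod squares are taken, so $Sq^1\iota=0$. The cohomology suspension is $\sigma$. Summands marked with $\e$ are omitted when $\e=0$. Sections are pointed and are taken up to homotopy.

Since $n\not\equiv3\pmod4$, the Adem relation for $Sq^2Sq^{n+1}$ can be written
$$Sq^{n+2}Sq^1+Sq^2Sq^{n+1}+\e\,Sq^1Sq^{n+2}=0.$$
Let $E\to H$ be the principal fibration of spectra with $k$-invariant $(Sq^1,Sq^{n+1},\e Sq^{n+2})$. Its fibre is
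$$L=H\vee\Sigma^nH\vee\e\Sigma^{n+1}H.$$
The relation gives a class $\psi\colon E\to\Sigma^{n+2}H$ whose restriction to $L$ is $(Sq^{n+2},Sq^2,\e Sq^1)$. This class defines a secondary operation $\Psi$. Let $T$ be the fibre of $\psi$, with its maps
$$i\colon\Sigma^{n+1}H\to T,\qquad p\colon T\to H.$$
Thus $T$ has the three layers $H$, $L$ and $\Sigma^{n+1}H$. The fibre of $Sq^1$ is $H\Z_4$, so the $m$-th spaces of these spectra form a tower
$$T_m\longrightarrow E_m\longrightarrow K_m .$$
One may add a Steenrod operation to $\psi$. As in \cite[Proposition 3.8]{FP}, we require $\psi$ to be \emph{normalized}: it vanishes on some section of $E_{n-1}\to K_{n-1}$. Such classes exist by Lemma \ref{value}, and any one of them may be used.

To describe $\Phi$ we use the Brown--Comenetz dual $IX$ of a spectrum $X$ \cite{BC}. It is defined by $[Y,IX]=\Hom(\pi_0(Y\wedge X),\Q/\Z)$. The functor $I$ is contravariant and exact, $IH=H$, and $I$ acts on $\A$ by $\chi$. Put $T^\vee=\Sigma^{n+1}IT$, so that
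\begin{equation}\label{bc}
[Y,T^\vee]=\Hom(\pi_{n+1}(Y\wedge T),\Q/\Z).
\end{equation}
Dualizing the layers of $T$ gives a tower $T^\vee\to V\to H$. The projection $T^\vee\to H$ is dual to $i$, and the fibre inclusion $\Sigma^{n+1}H\to T^\vee$ is dual to $p$. The first $k$-invariant is $(\chi(Sq^{n+2}),Sq^2,\e Sq^1)$. The second, $V\to\Sigma^{n+2}H$, defines a secondary operation for the relation \eqref{dualrel}. This is $\Phi$. For finite $Y$ the group $\pi_*(Y\wedge T)$ is the $T$-cohomology of the $S$-dual of $Y$, so $\Phi$ is the $S$-dual of $\Psi$, as required in \cite[Remark 3.9]{FP}.

\begin{rem}
For even $n$, Fang and Pan group $Sq^2Sq^{n+1}$ as $(Sq^2Sq^1)Sq^n$. Their universal example maps to $E$, by $Sq^1$ on one summand of the fibre, and their $k$-invariant is pulled back from a normalized $\psi$. On the dual side this only adds $\chi(Sq^n)H^2$ to the indeterminacy of $\Phi$. Since $H^2(W)=0$, Definition \ref{orient} is unchanged.
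\end{rem}

Write $T^{n-1}(M)=[M_+,T_{n-1}]$. The construction has two ingredients, a lift and an integral.

\begin{prop}\label{lift}
The map $T_{n-1}\to K_{n-1}$ has a section $s$ such that, for every complex $X$ and all $x,y\in H^{n-1}(X;\Z_4)$,
$$s(x+y)=s(x)+s(y)+i(x\cup Sq^2y)\quad\text{in }T^{n-1}(X).$$
\end{prop}

Let $D\colon T^{n-1}(M)\cong\pi_{n+1}(M^\nu\wedge T)$ be Atiyah duality \cite{At}.

\begin{prop}\label{integral}
There is a homomorphism $\kappa\colon\pi_{n+1}(\widetilde W\wedge T)\to\Q/\Z$ such that, for every $\Phi$-oriented $2n$-manifold $(M,w)$, the homomorphism
$$\int_w=\kappa\circ(w\wedge1)_*\circ D\colon\ T^{n-1}(M)\to\Q/\Z$$
satisfies
\begin{enumerate}
\item[(a)] $\int_w i(c)=j(c[M])$ for $c\in H^{2n}(M)$;
\item[(b)] $\int_{w+aU}\xi=\int_w\xi+j(a\cup p\xi)[M]$ for $a\in H^{n+1}(M)$.
\end{enumerate}
\end{prop}

\begin{defn}
Fix $s$ and $\kappa$ once and for all, and put
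$$\phi_M(x)=\int_w s(x).$$
\end{defn}

We now derive the results of \S1, other than Theorem \ref{pi}, from these two propositions.

\begin{proof}[Proof of Theorem \ref{main}]
For (i), integrate the identity of Proposition \ref{lift} and use (a). For (ii), take $h$ to be the composite
$$\pi_{2n}(\widetilde W\wedge K_{n-1})\xrightarrow{\ s_*\ }\pi_{2n}(\widetilde W\wedge\Sigma^{n-1}T)\xrightarrow{\ \kappa\ }\Q/\Z .$$
If $M$ is framed, $w$ factors through $S^0$, so the values of $\phi_M$ lie in a homomorphic image of $\pi_{n+1}T$. The three layers of $T$ show that the order of this group divides $2^{1+\e}$. This gives (iii).
\end{proof}

The same proof applies to Poincar\'e complexes, with the Spivak fibration in place of the normal bundle.

\begin{proof}[Proof of Theorem \ref{change}]
Naturality of $S$-duality gives $\int_{w_1}f^*\xi=\int_{f_*w_1}\xi$. Take $\xi=s(x)$, for which $p\xi$ is the reduction of $x$, and apply (b).
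\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Inversion has derivative $-1$ at the identity, so it preserves the orientation of the $8$-manifold $M$. It also preserves the Spin structure, which is unique. On $SU(2)=S^3$ it has degree $-1$, so it sends a generator $x$ of $H^3(M;\Z_4)$ to $-x$. The ring $H^*(M)$ is exterior on $x$ and $Sq^2x$, so $(x\cup Sq^2x)[M]=1$. An invariant function satisfying (i) would therefore have
$$0=\phi(x-x)=\phi(x)+\phi(-x)+\tfrac12=2\phi(x)+\tfrac12 ,$$
contrary to (iii).
\end{proof}

\begin{rem}
No other choice of $h$ restores the assertion of \cite{FP}. Complex conjugation reverses the orientation of $SU(3)$ and fixes $x$. Since $h[-M,x]=-h[M,x]$, invariance under this map would again force $2\phi(x)=0$.

The proof in \cite{FP} rests on their Theorem 2.7, which says that the term $j(a\cup x)[M]$ in Theorem \ref{change} is absent. There a map induced by $Sq^1\wedge\mathrm{id}$ is claimed to be an isomorphism. That map is the mod $2$ Bockstein $H_n(K_{n-1})\to H_{n-1}(K_{n-1})$, which is zero because $Sq^1\iota=0$. The term does occur for every $n$: take $M=S^{n-1}\times S^{n+1}$, $f=\mathrm{id}$ and $a\ne0$.
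\end{rem}

\section{Preliminaries on loop spaces}

The first lemma describes the loop space of a fibration whose $k$-invariant is a product.

\begin{lem}\label{triangle}
Let $B$ be a pointed space, let $u,v\in H^*(B)$ have degrees at least $2$, and let $P\to B$ be the principal fibration with $k$-invariant $u\cup v$. Then $\Omega P\to\Omega B$ has a section $s$ such that, for all maps $x,y\colon X\to\Omega B$,
$$s(x\cdot y)=s(x)\cdot s(y)\cdot i(x^*\sigma u\cup y^*\sigma v)\quad\text{in }[X,\Omega P],$$
where $i$ is the inclusion of the fibre.
\end{lem}

\begin{proof}
Represent $u$ and $v$ by pointed maps to Eilenberg--MacLane spaces. Represent the cup product by a map from the smash product of these spaces to an Eilenberg--MacLane space $Q$. A point of $\Omega P$ is a loop $\gamma$ in $B$ together with a null-homotopy of the loop $r\mapsto u\gamma(r)\cup v\gamma(r)$ in $Q$. The map
$$(r,r')\longmapsto u\gamma(r)\cup v\gamma(r'),\qquad 0\le r\le r'\le1,$$
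is such a null-homotopy, because it sends the sides $r=0$ and $r'=1$ of the triangle to the base point. This defines $s$.

For a product of loops $\gamma\cdot\gamma'$, cut the triangle along $r=\frac12$ and $r'=\frac12$. The two small triangles give $s(\gamma)$ and $s(\gamma')$. On the remaining square the map is $u\gamma(2r)\cup v\gamma'(2r'-1)$. It sends the boundary of the square to the base point, and so is a point of the fibre $\Omega^2Q$. As a function of $(\gamma,\gamma')$ this point represents $\sigma u\times\sigma v$. The cuts do not depend on the loops, so the formula holds for families of loops.
\end{proof}

Next we recall Serre's theorem \cite{Se}. For $m\ge2$, the ring $H^*(K(\Z_2,m))$ is polynomial on the classes $Sq^I\iota$ with $I$ admissible of excess less than $m$. The classes of excess $m$ are the iterated squares of these generators, and those of larger excess vanish. The same holds for $K_m$ if a final $Sq^1$ is read as the Bockstein $\beta$ of $\Z_4$-cohomology.

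Call a linear combination of the $Sq^I\iota$ \emph{stable}. Stable classes are additive operations. For $m\ge3$, Serre's theorem gives
\begin{equation}\label{serre}
\begin{aligned}
H^{2m+1}(K_m)&=\{\text{stable classes}\}\oplus\langle\iota\cup\beta\iota\rangle,\\
H^{2m+2}(K_m)&=\{\text{stable classes}\}\oplus\langle\iota\cup Sq^2\iota\rangle .
\end{aligned}
\end{equation}

\begin{lem}\label{value}
Normalized classes $\psi$ exist. For each of them, $E_n\to K_n$ has a section $t$ with $t^*\psi=\iota\cup Sq^2\iota$.
\end{lem}

\begin{proof}
The fibre of $E_m\to K_m$ represents $H^{m+n}\oplus\e H^{m+n+1}$. Write $[a,b]$ for the image in $E_m$ of a pair of such classes. The operation $\psi$ is additive, and $\psi[a,b]=Sq^2a+\e Sq^1b$.

Let $\psi$ be any class with the prescribed restriction to $L$. On $K(\Z_2,n+1)$ we have $Sq^{n+1}\iota=\iota^2$ and $Sq^{n+2}\iota=0$. Apply Lemma \ref{triangle} there with $u=v=\iota$, and pull back along the reduction $K_n\to K(\Z_2,n)$. We get a section $t$ of $E_n\to K_n$ with
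$$t(z+z')=t(z)+t(z')+[z\cup z',0].$$
Hence $t^*\psi$ deviates from additivity by
$$Sq^2(z\cup z')=z\cup Sq^2z'+z'\cup Sq^2z .$$
This is also the deviation of $\iota\cup Sq^2\iota$, and it is nonzero on $K_n\times K_n$. By \eqref{serre},
\begin{equation}\label{theta}
t^*\psi=\iota\cup Sq^2\iota+\theta\iota,\qquad\theta\iota\text{ stable}.
\end{equation}
It remains to deal with $\theta$.

\emph{Existence.} On the fibre $K(\Z_2,n)$ of the reduction, $t$ is the inclusion of the first summand of $L$. So $t^*\psi$ restricts there to $Sq^{n+2}\iota=0$. This restriction kills the mod $2$ class $\iota$ and takes $\beta\iota$ to $Sq^1\iota$. By Serre's theorem, $\theta\iota$ has no terms ending in $\beta$, so we may take $\theta\in\A$. Since $\sigma$ kills products, $\psi+\theta$ vanishes on the section $\Omega t$ and is normalized.

\emph{Removal of $\theta$.} Now let $\psi$ be normalized. A section on which it vanishes has the form $\Omega t+[a,b]$, so \eqref{theta} gives
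$$\theta\iota=Sq^2a+\e Sq^1b\quad\text{in }H^{2n+1}(K_{n-1}).$$
By \eqref{serre}, non-stable parts of $a$ and $b$ would contribute to the right side the classes
$$Sq^2\iota\cup\beta\iota+\iota\cup Sq^2\beta\iota\qquad\text{and}\qquad\iota\cup Sq^3\iota .$$
These are linearly independent modulo stable classes. Hence $a$ and $b$ are stable, and are suspensions of stable classes $a',b'$ on $K_n$. After adding $[a',b']$ to $t$, we have \eqref{theta} with $\theta\iota=0$ on $K_{n-1}$.

On $K_n$ the class $\theta\iota$ then consists of terms of excess $n$, so it is $0$ or $(\beta\iota)^2$. By the Adem relations, $(\beta\iota)^2$ equals $Sq^2(Sq^{n-1}\beta\iota)$ if $\e=0$, and $Sq^1(Sq^n\beta\iota)$ if $\e=1$. One more change of $t$ therefore removes it.
\end{proof}

\section{Proofs of Propositions \ref{lift} and \ref{integral}}

\begin{proof}[Proof of Proposition \ref{lift}]
Pull back the principal fibration $T_n\to E_n$ along the section $t$ of Lemma \ref{value}. The result is the principal fibration $P\to K_n$ with $k$-invariant $\iota\cup Sq^2\iota$, together with a map $P\to T_n$ which is the identity on the fibre $K(\Z_2,2n+1)$. Apply Lemma \ref{triangle} with $u=\iota$ and $v=Sq^2\iota$, and let $s$ be the composite
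$$K_{n-1}\longrightarrow\Omega P\longrightarrow\Omega T_n=T_{n-1}.$$
The second map is a loop map, so the formula of Lemma \ref{triangle} becomes the required one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
The condition $k_2\in\Phi(U)$ says that some lift $W\to V$ of $U$ pulls the second $k$-invariant of $T^\vee$ back to $k_2$. This lift is covered by a map $\widetilde W\to T^\vee$ which is the identity on the fibres $\Sigma^{n+1}H$. Let $\kappa$ be the homomorphism corresponding to this map under \eqref{bc}. Then $\int_w$ is, via $D$, the homomorphism corresponding to $M^\nu\to\widetilde W\to T^\vee$.

In ordinary cohomology, Atiyah duality is Poincar\'e duality followed by the Thom isomorphism. The projection $T^\vee\to H$ is dual to $i$ and pulls back to $U$ on $M^\nu$. Hence
$$\int_wi(c)=j\langle U,Dc\rangle=j(c[M]).$$
The inclusion $\Sigma^{n+1}H\to T^\vee$ is dual to $p$. Hence adding $aU$ to $w$ adds $j\langle aU,Dp\xi\rangle=j(a\cup p\xi)[M]$ to $\int_w\xi$.
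\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{change}.

\section{Proof of Theorem \ref{pi}}

In this section $n\ge5$ and $n+2$ is not a power of $2$. Nor is $n+1$, since $n\not\equiv3\pmod4$.

Write $\Ext^{s,t}(X)=\Ext^{s,t}_{\A}(H^*X,\Z_2)$. We use the following facts from Adams \cite[Theorem 2.5.1]{Ad}. The classes $h_k\in\Ext^{1,2^k}(S^0)$ form a basis of $\Ext^1(S^0)$. One has $h_lh_{l+1}=0$, and the remaining products $h_lh_k$ with $l\le k$ form a basis of $\Ext^2(S^0)$. Finally, $h_1^2h_k\ne0$ for $k\ge3$.

\begin{lem}\label{cells}
If $X$ is a finite spectrum with cells only in dimensions $0,1,2$, then every map $X\to T$ is zero on $\pi_{n+1}$.
\end{lem}

\begin{proof}
The fibre of $T\to H\Z_4$ is $(n-1)$-connected. So there is a $2$-connected map $Z=S^0\cup_4e^1\cup_\eta e^2\to T$, and we may assume that $X=Z$. Put $C=S^0\cup_\eta e^2$. Then $H^*Z\cong H^*C\oplus H^*S^1$ over $\A$, and there is an exact sequence
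$$\Ext^{s,t}(S^0)\to\Ext^{s,t}(C)\to\Ext^{s,t-2}(S^0)\xrightarrow{\ h_1\ }\Ext^{s+1,t}(S^0).$$

Clearly $\Ext^{0,n+1}(Z)=0$. The only candidate for $\Ext^{1,n+2}(Z)$ is $h_k$ on the $2$-cell, with $2^k=n$. Then $k\ge3$ and $h_1h_k\neq0$, so it does not lift to $C$. Thus all of $\pi_{n+1}Z$ has Adams filtration at least $2$.

We claim that $\Ext^{2,n+3}(Z)$ is spanned by products $h_ky$ with $4\le2^k\le n$ and $y\in\Ext^1(Z)$. The cell of dimension $d$ contributes at most one class $h_lh_k$, where $l\le k$ and $2^l+2^k=n+3-d$. Here $2^k\ge4$ because $n\ge5$, and $2^k\le n$ because neither $n+1$ nor $n+2$ is a power of $2$. This settles $d=0,1$. For $d=2$ we have $l\le1$, since $4$ does not divide $n+1$. If $l=0$, then $h_0$ lifts to some $y\in\Ext^1(C)$, and $h_ky$ lifts $h_0h_k$. If $l=1$, then either $k=2$ and the class is zero, or $h_1^2h_k\ne0$ and it does not lift. This proves the claim.

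Each such $y$ has internal degree $t=n+3-2^k$ between $3$ and $n-1$. In that range $\Ext^{1,t}(T)=\Ext^{1,t}(H\Z_4)=0$, since $H^*(H\Z_4)$ is a sum of two copies of $\A/\A Sq^1$, on generators of degrees $0$ and $1$. Hence $\Ext^{2,n+3}(Z)$ maps to zero in $\Ext^{2,n+3}(T)$.

It follows that the image of $\pi_{n+1}Z$ in $\pi_{n+1}T$ has Adams filtration at least $3$. That is, its elements are composites of three maps which vanish in cohomology. Such a composite is null, because $T$ has three layers, each a wedge of suspensions of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pi}]
For a framed manifold $M$, the map $M^\nu\to S^0$ is $S$-dual to a stable homotopy class of degree one on the top cell. Let $\alpha\in\pi^s_{2n}(M)$ be its reduced part. By definition, $\phi_M(x)$ is the image of $s(x)_*\alpha\in\pi_{n+1}T$ under a fixed homomorphism.

Let $\alpha_1,\alpha_2$ be these classes for $M_1,M_2$. The difference $f_*\alpha_1-\alpha_2$ has degree zero, so it comes from $\pi^s_{2n}(N)$, where $N$ is the complement of an open disc in $M_2$. By Poincar\'e duality, the reduced integral homology of $N$ lies in degrees $n-1$, $n$, $n+1$ and is free in the last of these. So $\Sigma^{1-n}N$ is equivalent to a finite spectrum with cells in dimensions $0,1,2$. Lemma \ref{cells} gives $s(x)_*(f_*\alpha_1-\alpha_2)=0$, whence $\phi_{M_1}(f^*x)=\phi_{M_2}(x)$.
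\end{proof}

\end{document}
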